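# A Greedy LMP O(log n)-Approximation Algorithm for Node Weighted Prize Collecting Steiner Tree

Claude

*Autonomous unpublished manuscript*

**Abstract**

An instance of the *node-weighted prize-collecting Steiner tree problem* (NW-PCST) is an $n$-vertex graph with a cost and a penalty on each vertex. A tree pays the costs of the vertices it contains and the penalties of those it misses. Könemann, Sadeghian and Sanità (FOCS'13) obtained a Lagrangean multiplier preserving $O(\ln n)$-approximation through an intricate primal-dual method. We give a short, self-contained proof of their theorem, with the explicit factor $2H_n-1\le 2\ln n+1$. The algorithm is a greedy method in the style of Klein and Ravi that may also discard a cluster, at a price equal to its net worth. The analysis consists of two elementary lemmas and uses no linear program.

## 1 Introduction

In the *node-weighted Steiner tree* problem (NWST) one must connect given terminals of an undirected $n$-vertex graph $G=(V,E)$ as cheaply as possible, where using a vertex $v$ costs $c(v)\ge 0$. In the *prize-collecting* version (NW-PCST), any vertex $v$ may be left out at a penalty $\pi(v)\ge 0$. We identify trees and paths with their vertex sets, and write $c(S)$ and $\pi(S)$ for sums over a set $S$. The task is to find a tree $T$, containing a given root $r$, that minimizes
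$$c(T)+\pi(V\setminus T).$$
We denote the minimum by $opt$. The unrooted problem is handled by trying every root.

Both problems contain set cover, so a logarithmic ratio is the best possible unless P = NP [6]. Klein and Ravi [9] attained such a ratio for NWST. This paper gives a new proof of the following theorem, which is due, with $\alpha=O(\ln n)$, to Könemann, Sadeghian and Sanità [11]. As usual, $H_n=1+\frac12+\dots+\frac1n$.

**Theorem 1.1.** *Let $\alpha=2H_n-1$. NW-PCST has a* Lagrangean multiplier preserving *(LMP) $\alpha$-approximation algorithm. That is, in deterministic polynomial time one can find a tree $T$ containing $r$ such that*
$$c(T)+\alpha\,\pi(V\setminus T)\le \alpha\, opt .$$

The factor $\alpha$ on the left is the source of the difficulty. It is also what the Lagrangean approach to the quota and budget versions of NWST requires [5, 13].

Such a guarantee was first claimed by Moss and Rabani [13]. Könemann et al. found a counterexample to that analysis and gave the only correct proof for general graphs that we know of. The algorithms of Chekuri, Ene and Vakilian [4], of Bateni, Hajiaghayi and Liaghat [3], and of Koutsoutis, Lerner, Levin and Yu [12] handle more general prize-collecting problems, but come with no LMP guarantee.

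We first restate the goal in a convenient form. We then review the proof in [11] and explain what replaces it.

### 1.1 Net worth formulation for NW-PCST

Fix an optimal tree $T^*$. Subtracting each side of the inequality in Theorem 1.1 from $\alpha\pi(V)$ shows that it is equivalent to
$$\alpha\pi(T)-c(T)\ \ge\ \alpha\pi(T^*)-\alpha\,c(T^*). \tag{$\star$}$$
So the *net worth* $\alpha\pi(T)-c(T)$ of our tree may fall short of that of $T^*$ by $(\alpha-1)c(T^*)$. Every loss must be charged to the cost of $T^*$, and none to its penalties.

### 1.2 Könemann, Sadeghian & Sanità's algorithm

The algorithm of [11] grows a fresh dual solution in each phase. Moats that exhaust their penalties become inactive and may be absorbed by other moats, and a test on the ages of colliding moats decides when the phase ends. Two mutually recursive procedures then route a tree through the nested inactive moats. The analysis charges this tree to cores of moats, sorts the charges into buckets, and follows a separate potential for each bucket. Finally, the LMP property is obtained by changing the penalties and averaging two dual solutions.

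### 1.3 The new algorithm

We maintain disjoint clusters of vertices, each with a net worth, and repeatedly reduce their number at the lowest price per cluster eliminated. We may join several clusters by paths from a common vertex, paying for the paths. Or we may discard one cluster for good, paying its net worth.

The analysis follows one quantity: the total net worth of the clusters that meet $T^*$. It starts at the net worth of $T^*$, and ends at no more than that of the output. A cluster that misses $T^*$ never causes a loss when it takes part in a merge. It is worth at least the current price, since otherwise discarding it would have been cheaper, and so it pays for its own connection. The remaining losses add up to the usual harmonic sum.

Several ingredients are borrowed. Merging along *spiders* and the decomposition in Lemma 3.1 are due to Klein and Ravi [9]. The closest algorithm is that of Bateni et al. [3], which also either buys a spider or gives up a component in each iteration. It values a component by its penalties alone, whereas we deduct what the component has already cost. This deduction resembles the residual penalties of Goemans and Williamson [7]. Könemann, Parekh and Segev [10] scaled penalties by a harmonic number to obtain a greedy LMP algorithm for set cover. Classifying sets by whether they meet an optimal tree is familiar from the edge-weighted problem [1, 2].

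Sections 2 and 3 contain the entire proof. Appendix A gives an example. The argument of [11] also yields a bound against the LP relaxation, and Appendix B recovers that by-product.

## 2 Algorithm

Let $d(u,v)$ be the minimum of $c(P\setminus\{u\})$ over all $u,v$-paths $P$ in $G$. Thus $d(u,u)=0$, and $d(u,v)=\infty$ if there is no such path. Put $d(u,C)=\min_{v\in C}d(u,v)$. The graph and its costs never change.

The algorithm maintains a family of disjoint vertex sets called *clusters*. Each cluster $C$ comes with a connected vertex set $T_C\supseteq C$, and its *worth* is
$$w(C)=\alpha\pi(C)-c(T_C).$$
The sets $T_C$ may overlap, and worths may be negative. Initially, each vertex $v$ forms a cluster $C=T_C=\{v\}$.

While there are at least two clusters, the algorithm runs a *phase*. A phase performs one operation, of minimum *price* among all of the following.

**[A] Discard** a cluster $C$ with $r\notin C$, removing it from the family. The price is $w(C)$.

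**[B] Merge** $k\ge2$ clusters $C_1,\dots,C_k$ at a vertex $u\in V$. They are replaced by $C=C_1\cup\dots\cup C_k$. The set $T_C$ is the union of $T_{C_1},\dots,T_{C_k}$ and of a shortest path from $u$ to each $C_j$. The price is
$$\frac{c(u)+\sum_{j=1}^k d(u,C_j)}{k-1}.$$

When a single cluster $R$ remains, the algorithm returns a spanning tree $T$ of $G[T_R]$.

## 3 Analysis

### 3.1 Correctness

A discard is available in every phase, so the minimum price is finite. A merge produces a connected set $T_C\supseteq C$. The cluster containing $r$ is never discarded, so $r\in R\subseteq T$.

Each phase reduces the number of clusters, so there are fewer than $n$ phases. For fixed $u$ and $k$, the best merge uses the $k$ clusters nearest to $u$. After one all-pairs shortest path computation, a phase therefore amounts to sorting the clusters once for each $u$. This takes $O(n^3\log n)$ arithmetic operations overall.

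### 3.2 Bounding the price of a phase

Consider the clusters at the start of a phase whose operation has price $\rho$. Since no discard is cheaper,
$$w(C)\ge\rho\qquad\text{for every cluster } C \text{ with } r\notin C. \tag{1}$$
Since no merge is cheaper, for every $u\in V$ and every set $A$ of at least two vertices lying in pairwise distinct clusters,
$$c(u)+\sum_{v\in A}d(u,v)\ge(|A|-1)\rho. \tag{2}$$
If the phase merges $C_1,\dots,C_k$ into $C$, then the union of the new paths costs at most $(k-1)\rho$. As the clusters are disjoint,
$$w(C)\ge\sum_{j=1}^k w(C_j)-(k-1)\rho. \tag{3}$$

**Lemma 3.1.** *If $T^*$ meets $m\ge2$ clusters at the start of a phase of price $\rho$, then $\rho\le 2c(T^*)/m$.*

*Proof.* We may assume $\rho>0$. Mark one vertex of $T^*$ in each of the $m$ clusters. We show by induction on $k$ that every subtree $F$ of $T^*$ with exactly $k\ge2$ marks has $c(F)\ge k\rho/2$. The lemma is the case $F=T^*$.

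If deleting some edge splits $F$ into two trees with at least two marks each, apply induction to both and add.

Otherwise, root $F$ anywhere, and let $u$ be a deepest vertex whose subtree has at least two marks. The subtree of each child of $u$ has at most one mark. So does the part of $F$ outside the subtree of $u$, or else the edge above $u$ would split $F$ as before. Hence the paths in $F$ from $u$ to the $k$ marks are disjoint apart from $u$. By (2), $c(F)\ge(k-1)\rho\ge k\rho/2$. $\square$

### 3.3 Approximation Factor Guarantee

Call a cluster $C$ *good* if $C\cap T^*\ne\emptyset$. The cluster containing $r$ is always good. Number the phases $1,\dots,\ell$, and let $\rho_i$ be the price of phase $i$. Let $m_i\ge1$ be the number of good clusters after $i$ phases, and let $W_i$ be their total worth.

**Lemma 3.2.** *For every phase $i$ we have $m_i\le m_{i-1}$ and*
$$W_{i-1}-W_i\le(m_{i-1}-m_i)\,\rho_i .$$

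*Proof.* If the operation involves no good cluster, then neither quantity changes. If it discards a good cluster, then the number drops by $1$ and the total worth drops by exactly $\rho_i$.

Suppose it merges $k$ clusters, of which $g\ge1$ are good. The new cluster is good, so the number drops by $g-1$. The other $k-g$ clusters do not contain $r$, so each has worth at least $\rho_i$ by (1). Now (3) gives
$$W_{i-1}-W_i\le (k-1)\rho_i-(k-g)\rho_i=(g-1)\rho_i. \qquad\square$$

*Proof of Theorem 1.1.* For every phase $i$,
$$W_{i-1}-W_i\ \le\ 2c(T^*)\,\frac{m_{i-1}-m_i}{m_{i-1}}\ \le\ 2c(T^*)\,\bigl(H_{m_{i-1}}-H_{m_i}\bigr).$$
If $m_i=m_{i-1}$, this follows from Lemma 3.2 alone. Otherwise $m_{i-1}\ge2$, and we also use Lemma 3.1. Summing over the phases, with $m_0\le n$ and $m_\ell=1$, gives
$$W_0-W_\ell\le 2(H_n-1)\,c(T^*)=(\alpha-1)\,c(T^*).$$
At the start, the good clusters are the single vertices of $T^*$, so $W_0=\alpha\pi(T^*)-c(T^*)$. At the end, the only cluster is $R\subseteq T$, so $W_\ell=\alpha\pi(R)-c(T)$. Therefore
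$$\alpha\pi(T)-c(T)\ \ge\ W_\ell\ \ge\ W_0-(\alpha-1)c(T^*)\ =\ \alpha\pi(T^*)-\alpha\,c(T^*),$$
which is $(\star)$. $\square$

## A Example of Execution

We run the algorithm on the instance that [11] uses against the analysis of [13]. For $h\ge2$, take a complete bipartite graph with sides $u_1,\dots,u_h$ and $v_1,\dots,v_h$. Attach a leaf $y_i$ to each $v_i$, and join $u_1$ to a root of cost $0$ through a vertex $s$. Each $u_i$ and $y_i$ has cost $0$ and penalty $h$. Each $v_i$ costs $h+1$, the vertex $s$ costs $2$, and all other penalties are $0$.

The first phases discard the clusters $\{v_i\}$ and $\{s\}$, whose worth is negative. These vertices remain available for paths. Next, up to symmetry, $u_1,\dots,u_h,y_1$ are merged at $v_1$ at price $(h+1)/h$. The result is merged with the root at price $2$. The remaining leaves join at price $h+1$, which is below their worth $\alpha h$. The output has cost $h^2+h+2$ and no penalty, while $opt=h^2+3$.

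## B Comparison with the LP Relaxation

This appendix is not needed for Theorem 1.1. Consider the relaxation
$$
\begin{aligned}
\min\quad&\sum_v c(v)x_v+\sum_v\pi(v)(1-q_v)&&\text{(LP)}\\
\text{s.t.}\quad&\sum_{u\in X}x_u\ge q_v&&\text{for all } v\in V \text{ and all } X\subseteq V \text{ meeting every } v,r\text{-path},\\
&x\ge0,\quad 0\le q\le1,\quad q_r=1.
\end{aligned}
$$
Take a solution $(x,z)$ of the relaxation in [11], with $x_r=1$ and the cost of the root counted. Setting $q_v=\max\{0,1-\sum_{U\ni v}z_U\}$ gives a solution of (LP) of no larger value. To check a constraint with $v,r\notin X$, use the cut constraint of [11] for the component of $G-X$ containing $v$. The following bound therefore holds for their relaxation too.

**Theorem B.1.** *Let $L=\lceil\log_2(2n^2)\rceil$, and run the algorithm of Section 2 with $\alpha=24L+9$. Then $c(T)+\alpha\pi(V\setminus T)$ is at most $\alpha$ times the optimum of (LP).*

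The proof combines a weighted form of Lemma 3.2 with the standard disks around vertices [3, 8]. We group the disks by radius, as is usual for online Steiner problems (see, e.g., [12]).

*Proof.* Fix a feasible $(x,q)$, and write $c\cdot x=\sum_v c(v)x_v$. Order $V$ by non-increasing $q_v$, with $r$ first. The *leader* of a cluster is its first vertex. Each $v\ne r$ stops being a leader in exactly one phase; let $\rho(v)$ be the price of that phase. Put $\rho(r)=\infty$.

*Weighted worth.* Let $W$ be the sum, over all clusters $C$, of $w(C)$ times the $q$-value of the leader of $C$. Discarding a cluster led by $v$ lowers $W$ by $q_v\rho(v)$. Suppose that $C_1,\dots,C_k$, with leaders $v_1,\dots,v_k$ in this order, are merged into $C$ at price $\rho$. Only $C_1$ can contain $r$, so (3) and (1) give
$$q_{v_1}w(C)\ge q_{v_1}w(C_1)+\sum_{j\ge2}q_{v_j}\bigl(w(C_j)-\rho\bigr).$$
Thus, over the whole run, $W$ drops by at most $D=\sum_{v\ne r}q_v\rho(v)$. It starts at $\sum_vq_v(\alpha\pi(v)-c(v))$ and ends at no more than $\alpha\pi(T)-c(T)$. Since $q_v\le x_v$, we obtain
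$$c(T)+\alpha\pi(V\setminus T)\le\alpha\sum_v\pi(v)(1-q_v)+c\cdot x+D.$$
It remains to show that $D\le(24L+8)\,c\cdot x$.

*Disks.* Let $u\in V$, and let $A\subseteq V$ have at least two vertices. Applying (2) in the first phase in which a member of $A$ stops being a leader gives
$$c(u)+\sum_{v\in A}d(u,v)\ge(|A|-1)\min_{v\in A}\rho(v). \tag{4}$$
Let $V^+=\{v\ne r:\rho(v)>0\}$; other vertices contribute at most $0$ to $D$. For $v\in V^+$ put $t_v=\rho(v)/4$, and for $0\le s<t_v$ let
$$X_s=\{u: d(u,v)\le s<d(u,v)+c(u)\}.$$
This set meets every path from $v$ to $r$. Indeed, (4) with $u=r$ and $A=\{r,v\}$ gives $d(r,v)+c(r)>s$. Let $u$ be the first vertex on the path with $d(u,v)+c(u)>s$. Either $u=v$, or its predecessor $u'$ satisfies $d(u,v)\le d(u',v)+c(u')\le s$. In both cases $u\in X_s$.

Hence $\sum_{u\in X_s}\min\{x_u,q_v\}\ge q_v$. Integrating over $s$,
$$q_vt_v\le\sum_{u:\,d(u,v)\le t_v}\min\{c(u),t_v\}\,\min\{x_u,q_v\}.$$
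The terms with $c(u)<t_v/(2n)$ add up to at most $q_vt_v/2$, so the others add up to at least $q_vt_v/2=q_v\rho(v)/8$. Summing over $v\in V^+$ gives
$$D\le 8\sum_u x_u\sum_{v\in B_u}\min\{c(u),t_v\},\qquad\text{where } B_u=\{v\in V^+: d(u,v)\le t_v\le 2n\,c(u)\}.$$

*Load on a vertex.* Fix $u$. The members of $B_u$ with $t_v\le c(u)/n$ contribute at most $c(u)$ to the inner sum. The remaining values $t_v$ lie in $L$ intervals of the form $(t/2,t]$.

Suppose that $k$ members of $B_u$ fall in one such interval. If $k\ge2$, then (4) gives $c(u)+kt\ge2t(k-1)$. So in every case $k\le2+c(u)/t$, and these members contribute at most $k\min\{c(u),t\}\le3c(u)$.

The inner sum is therefore at most $(3L+1)c(u)$, and $D\le(24L+8)\,c\cdot x$. $\square$
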